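\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newcommand{\X}{\mathfrak X}
\newcommand{\Y}{\mathfrak Y}
\newcommand{\ZZ}{\mathfrak Z}
\newcommand{\U}{\mathfrak U}
\newcommand{\V}{\mathfrak V}
\newcommand{\W}{\mathfrak W}
\newcommand{\m}{\mathfrak m}
\renewcommand{\O}{\mathcal O}
\newcommand{\K}{\mathcal K}
\newcommand{\Ce}{\mathcal C}
\renewcommand{\P}{\mathbf P}
\newcommand{\F}{\mathbf F}
\newcommand{\R}{\mathbf R}
\newcommand{\rH}{\mathrm H}
\newcommand{\ov}{\overline}
\newcommand{\wdh}{\widehat}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rk}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
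\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\newtheorem{construction}[thm]{Construction}

\begin{document}

\title{A Uniform Lefschetz Theorem in $p$-adic Analytic Geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth proper connected rigid-analytic space with projective reduction over an algebraically closed $p$-adic field. Although $X$ may contain no proper curve, we prove a Lefschetz theorem for its wildly ramified covers. For each $e$ there is a $g$ such that, for every Galois \'etale cover $Y\to X$ of degree $m$, every finite quotient of $\pi_1(Y)$ whose Sylow $p$-subgroup has Frattini length at most $e$ is a quotient of the surface group of genus $m(g-1)+1$. In particular, $\dim \rH^1(Y,\F_p)=O(m)$. The proof combines Faltings' trace with a Kodaira-type vanishing theorem for line bundles that exist only modulo $p^n$.
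\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Historical overview}

The fundamental group of a projective variety is controlled by a single curve. Write $\Pi_g$ for the profinite completion of the fundamental group of a closed orientable surface of genus $g$. The preimage of a general linear curve section in a connected finite \'etale cover is connected, and its genus is given by the Riemann--Hurwitz formula. This proves:

\begin{thm}\label{thm:classical}(Lefschetz) Let $X$ be a smooth connected complex projective variety. There is an integer $g$ such that, for every connected finite \'etale cover $Y\to X$ of degree $m$, the \'etale fundamental group $\pi_1(Y)$ is a quotient of $\Pi_{m(g-1)+1}$.
\end{thm}

The same statement holds for all compact complex manifolds, because they can be triangulated. Now let $X$ be a smooth proper connected rigid-analytic space over an algebraically closed non-archimedean field $C$ of mixed characteristic $(0,p)$. Neither argument applies to $X$: it may contain no proper curve, and already the closed unit disc has an infinitely generated fundamental group. Still, Scholze \cite{Sch} proved that the groups $\rH^i(X,\F_p)$ are finite, and Zavyalov \cite{Zav} proved Poincar\'e Duality for them. The non-abelian counterpart of these results is the following problem, which \cite{AHLS} attributes to Zavyalov.

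\begin{question}\label{question} Is $\pi_1(X)$ topologically finitely generated?
\end{question}

The obstacle is wild ramification along the special fiber of a formal model. When it is excluded, the answer is known:

\begin{thm}(Achinger--H\"ubner--Lara--Stix \cite{AHLS}) The tame fundamental group $\pi_1^{\mathrm t}(X/C)$ of a connected quasi-compact quasi-separated rigid $C$-space is topologically finitely generated.
\end{thm}

This paper concerns wild covers. We assume that $X$ has {\it projective reduction}, i.e., that some formal model of $X$ has projective special fiber. This condition was proposed in \cite{Li} as an analogue of the K\"ahler condition. It does not imply algebraicity, since an ample line bundle on the special fiber usually does not lift.

\begin{defn} For a finite $p$-group $P$, put $\Phi(P)=P^p[P,P]$. Let $\Ce_e$ be the class of finite groups whose Sylow $p$-subgroups $P$ satisfy $\Phi^e(P)=1$. It is closed under subgroups, quotients and finite products. We denote by $\pi_1^{(e)}$ the maximal pro-$\Ce_e$ quotient of $\pi_1$.
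\end{defn}

Every finite group lies in some $\Ce_e$, so $\pi_1=\lim_e\pi_1^{(e)}$. Our main result is that Theorem~\ref{thm:classical} holds for each $\pi_1^{(e)}$ and all Galois covers.

\begin{thm}\label{thm:main} Let $X$ be a smooth proper connected rigid $C$-space of dimension $d$ with projective reduction. For every $e\geq 0$ there is an integer $g_e$ such that, for every connected Galois finite \'etale cover $Y\to X$ of degree $m$, there is a continuous surjection
\[
\Pi_{m(g_e-1)+1}\twoheadrightarrow \pi_1^{(e)}(Y).
\]
Moreover, $g_e\leq c_X\, p^{2de}$ for a constant $c_X$ depending only on $X$.
\end{thm}

No condition is imposed on the Galois group or on the ramification of $Y\to X$. This uniformity is the main content of the theorem. It gives a quantitative form of Scholze's theorem in degree one.

\begin{cor}\label{cor:main} Let $X$ be as in Theorem~\ref{thm:main}.
\begin{enumerate}
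\item For every connected Galois finite \'etale cover $Y\to X$ of degree $m$ and every prime $\ell$, including $\ell=p$,
\[
\dim \rH^1(Y,\F_\ell)\leq (2g_1-2)m+2 .
\]
\item If $\mathbf L$ is an $\F_p$-local system on $X$ with metabelian monodromy, then $\dim \rH^1(X,\mathbf L)\leq 2g_1\rk \mathbf L$.
\end{enumerate}
\end{cor}

Linear growth in (1) is optimal, as one sees when $X$ maps onto a curve of genus at least two.

\begin{rmk} We do not answer Question~\ref{question}, because our $g_e$ grows with $e$. We also do not know how to remove the assumptions that $X$ has projective reduction and that $Y\to X$ is Galois. The latter enters only through Theorem~\ref{thm:harnack}.
\end{rmk}

The main new tool is a vanishing theorem for the $p$-adic nearby cycles $\R\nu_*(\O^+/p^n)$, together with its consequence for the dualizing sheaf.

\begin{thm}\label{thm:intro-vanishing}(Theorem~\ref{thm:vanishing}, Corollary~\ref{cor:birational}) Let $\Y$ be a proper admissible formal $\O_C$-scheme with reduced special fiber and smooth generic fiber $Y$ of pure dimension $d$, and let $\Y_n$ be its reduction modulo $p^n$.
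\begin{enumerate}
\item For every ample line bundle $A$ on $\Y_n$ and every $i>d$, the module $\rH^i(\Y_n,\R\nu_*(\O_Y^+/p^n)\otimes A)$ is almost zero.
\item If $B$ is the pullback of $\O(1)$ along a finite morphism $\Y_n\to\P^d_{\O_C/p^n}$, then the global sections of $\omega_\Y/p^n\otimes B^{d+2}$ map every component of the special fiber birationally onto its image.
\end{enumerate}
\end{thm}

The deduction of vanishing from Frobenius and Serre vanishing follows the pattern of \cite{DI} and \cite{Ara}. Obtaining sections from a trace map and regularity is also a known method in characteristic $p$; see \cite{Kee}. For schemes in mixed characteristic, related vanishing theorems are due to Bhatt and Bhatt--Lurie (see \cite{Bha}, \cite{LP}), and related generation theorems are proved in \cite{HLS} and \cite{BMP}. What we need in addition is that the line bundle is allowed to exist only modulo $p^n$. For Lefschetz theorems with restricted ramification for varieties in characteristic $p$, see \cite{EK} and \cite{KS}.

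\subsection{Main steps of the proof}

Let $\X$ be a model of $X$ with projective special fiber. Each $\X_n$ is projective, so it contains complete intersection curves. Such a curve lifts to $X$ locally, and the local lifts agree modulo $p^n$. Covers with group in $\Ce_e$ cannot distinguish sufficiently close maps, so they pull back to the abstract proper curve obtained by gluing the lifts.

For a cover $Y\to X$, one would like to use the preimage of this curve. This fails because the model $\Y\to\X$ can be highly inseparable modulo $p$. On the cover $x=w^{p^N}$, a change of $x$ by $p^n$ can move $w$ by an element of valuation about $p^{n-N}$. Compensating by increasing $n$ raises the genus and destroys linearity in $m$. We therefore keep $n$ fixed and move the curve in its linear system on $\Y_n$.

\begin{enumerate}\itemsep0.4em
\item (Section~\ref{sec:vanishing}) We prove Theorem~\ref{thm:intro-vanishing}. Part (2) uses the integral Faltings' trace of \cite{Zav}. It supplies enough top forms on $\Y_n$ after a twist that is independent of $Y$.
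\item (Section~\ref{sec:bertini}) We prove a Bertini theorem for generic curves in affine formal schemes that allows inseparable linear systems.
\item (Section~\ref{sec:different}) To turn forms into functions, we multiply by the different of $\Y\to\X$. Its valuation is unbounded. For Galois covers, however, we show that it varies by a bounded amount from one component to another.
\item (Section~\ref{sec:lefschetz}) We glue the local lifts of a generic complete intersection in $\Y_n$, glue a given torsor, and compute the genus.
\end{enumerate}

\subsection{Conventions}\label{sec:conventions}

We write $\O_C$, $\m$ and $k$ for the ring of integers of $C$, its maximal ideal and its residue field. Valuations are normalized by $v(p)=1$, and $p^a$ denotes an element of $C$ of valuation $a$. A module is {\it almost zero} if $\m$ kills it. For an admissible formal scheme $\Y$, we write $\ov\Y$ for the special fiber and $\Y_n$ for the reduction modulo $p^n$. (This index differs by one from that of \cite{Zav}.)

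Following \cite[Definition 3.5.1]{Zav}, we call $\Y$ {\it nice of dimension $d$} if it is separated, $\ov\Y$ is reduced, and the generic fiber is smooth of pure dimension $d$. Then $\ov\Y$ has pure dimension $d$ and is generically smooth. If $\X$ is a nice model of $X$ and $Y\to X$ is finite \'etale, the normalization of $\X$ in $Y$ is nice and finite over $\X$ (see \cite[6.4.1/5]{BGR} and \cite[Corollary B.8]{Zav}).

We use the following facts about an admissible formal scheme with reduced special fiber over any complete rank-$1$ valuation ring; they follow from \cite[Lemmas B.6, B.7, B.12]{Zav}. The local ring at a generic point $\eta$ is a henselian valuation ring with the same value group as the base, and we call its valuation $v_\eta$. For an affine open $\Spf R$, an element $h\in R[1/p]$ lies in $R$ if and only if $v_\eta(h)\geq0$ for all generic points $\eta$ of $\Spf R$. The generic fiber is connected if and only if the special fiber is.

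\section{Vanishing and generation modulo $p^n$}\label{sec:vanishing}

In this section $\Y$ is a proper nice formal $\O_C$-scheme of dimension $d$, with generic fiber $Y$.

\subsection{Nearby cycles and Faltings' trace}\label{sec:recall}

Let $\nu\colon Y_{\text{pro\'et}}\to\Y$ be the natural morphism of sites. We trivialize all Tate twists, and we quote three results.

\begin{enumerate}\itemsep0.3em
\item[(Z1)] The sheaves $\mathrm R^i\nu_*(\O_Y^+/p)$ are quasi-coherent and almost coherent. Both they and $\mathrm R^i\nu_*\wdh\O^+_Y$ are almost zero for $i>d$ \cite[Theorems 6.13.5, 6.13.6]{Zav2}. By the global approximation theorem of \cite[\S4]{Zav2}, for every rational $\varepsilon>0$ there is a map from a finitely presented $\O_{\Y_1}$-module to $\mathrm R^i\nu_*(\O_Y^+/p)$ whose kernel and cokernel are killed by $p^\varepsilon$.
\item[(Z2)] There is a complex $\omega_\Y^\bullet\in\mathbf D^{[-d,0]}_{coh}(\Y)$ whose derived reductions are the relative dualizing complexes of $\Y_n$ and $\ov\Y$. The sheaf $\omega_\Y=\mathcal H^{-d}(\omega^\bullet_\Y)$ is coherent and $\O_C$-flat. It is identified, compatibly, with $\Omega^d_Y$ on the generic fiber and with $\wdh\Omega^d_\Y$ on the smooth locus \cite[Theorem 2.4.4, Corollary 2.4.5, Lemma 2.7.3]{Zav}.
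\item[(Z3)] There is an $\O_\Y$-linear trace $\mathrm R^d\nu_*\wdh\O_Y^+\to\omega_\Y$ that is surjective on the smooth locus \cite[Theorem 3.5.2, Definition 3.3.5]{Zav}.
\end{enumerate}

Put $E_n=\R\nu_*(\O_Y^+/p^n)$. It is almost concentrated in degrees $[0,d]$, and $\mathcal H^d(E_n)$ is almost isomorphic to $(\mathrm R^d\nu_*\wdh\O^+_Y)/p^n$. Hence (Z3) gives a morphism
\begin{equation}\label{eq:trace}
E_n\to \omega_\Y/p^n\,[-d]
\end{equation}
in the almost derived category. On the smooth locus it is almost surjective on $\mathcal H^d$.

\subsection{The vanishing theorem}

\begin{thm}\label{thm:vanishing} If $A$ is an ample line bundle on $\Y_n$, then $\rH^i(\Y_n,E_n\otimes A)$ is almost zero for $i>d$.
\end{thm}

\begin{proof}
Filtering $\O_Y^+/p^n$ by powers of $p$ reduces us to $n=1$. Let $\mathcal A=\nu^*A$, an invertible $\O_Y^+/p$-module. By the projection formula, $\rH^i(\Y_1,E_1\otimes A^q)=\rH^i(Y,\mathcal A^q)$ for all $q$. Fix $i>d$ and a rational $\varepsilon>0$.

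{\it Step 1. The module $\rH^i(Y,\mathcal A^q)$ is killed by $p^\varepsilon$ for $q\gg0$.} Serre vanishing holds for finitely presented sheaves on $\Y_1$. Indeed, $\Y_1$ is a coherent scheme, so such a sheaf has a left resolution by finite sums of powers of $A$. For $\O_{\Y_1}$ itself, vanishing follows by flatness from vanishing on $\ov\Y$. Now consider the spectral sequence
\[
\rH^a\bigl(\Y_1,\mathcal H^b(E_1)\otimes A^q\bigr)\Rightarrow \rH^{a+b}(Y,\mathcal A^q).
\]
The terms with $b>d$ are almost zero. There are at most $d+1$ other terms with $a+b=i$, and they have $a>0$. By (Z1) and Serre vanishing, each of them is killed by $p^{\varepsilon/(d+2)}$ for $q\gg0$. This proves the claim.

{\it Step 2. Frobenius.} Take $q$ as in Step 1 and equal to a power of $p$. Since $Y$ is pro-\'etale locally perfectoid, $x\mapsto x^q$ is an isomorphism $\O_Y^+/p^{1/q}\to\O_Y^+/p$. So $s\mapsto s^{\otimes q}$ is an isomorphism of abelian sheaves
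\[
\mathcal A/p^{1/q}\xrightarrow{\ \sim\ }\mathcal A^q .
\]
It carries multiplication by $p^{\varepsilon/q}$ to multiplication by $p^\varepsilon$. Thus $p^{\varepsilon/q}$ kills $\rH^i(Y,\mathcal A/p^{1/q})$. The sheaf $\mathcal A$ is a successive extension of $q$ copies of $\mathcal A/p^{1/q}$, so $p^\varepsilon$ kills $\rH^i(Y,\mathcal A)$. As $\varepsilon$ was arbitrary, we are done.
\end{proof}

\subsection{Sections of the dualizing sheaf}

Let $\rho\colon\Y_n\to\P^d_{\O_C/p^n}$ be a finite morphism and put $B=\rho^*\O(1)$.

\begin{thm}\label{thm:generation} The sheaf $\rho_*(\omega_\Y/p^n\otimes B^{d+1})$ is generated by global sections on a dense open subset of $\P^d_{\O_C/p^n}$.
\end{thm}

\begin{proof}
The non-smooth locus of $\ov\Y$ has dimension less than $d$. So there is a point $x\in\P^d(\O_C/p^n)$ such that the finite scheme $T=\rho^{-1}(x)$ lies in the smooth locus. Let $\mathrm{Kos}$ be the Koszul complex on the $d$ sections of $B$ that cut out $T$. Its term in degree $-r$ is a sum of copies of $B^{-r}$.

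By Theorem~\ref{thm:vanishing}, $\rH^{d+r}(E_n\otimes B^{d+1-r})$ is almost zero for $1\leq r\leq d$. Therefore
\[
\rH^d(E_n\otimes B^{d+1})\to \rH^d(E_n\otimes B^{d+1}\otimes\mathrm{Kos})
\]
is almost surjective. The complex on the right has finite support and is almost concentrated in degrees $\leq d$. So the target is almost isomorphic to $\Gamma(T,\mathcal H^d(E_n)\otimes B^{d+1}|_T)$. Applying (\ref{eq:trace}), we see that the restriction map
\[
\rH^0(\Y_n,\omega_\Y/p^n\otimes B^{d+1})\to\Gamma(T,\omega_\Y\otimes B^{d+1}|_T)
\]
is almost surjective.

Both sides are finitely presented $\O_C$-modules, by Kiehl's finiteness theorem \cite[Theorem 2.2.2]{Zav}. A finitely presented $\O_C$-module is a sum of modules $\O_C/a$, so it vanishes if it is almost zero. Hence the restriction map is surjective. By Nakayama's lemma, global sections generate the sheaf near $x$.
\end{proof}

\begin{cor}\label{cor:birational}
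\begin{enumerate}
\item Some global section of $\omega_\Y/p^n\otimes B^{d+1}$ vanishes at no generic point of $\ov\Y$.
\item For each generic point $\eta$, the ratios of the values at $\eta$ of global sections of $\omega_\Y/p^n\otimes B^{d+2}$ generate the field $k(\eta)$ over $k$.
\end{enumerate}
\end{cor}

\begin{proof}
By Theorem~\ref{thm:generation}, the values of global sections span the fiber of $\omega_\Y\otimes B^{d+1}$ at $\eta$ as a vector space over $k(\P^d)$. As $k$ is infinite, this gives (1). It also shows that the ratios of these values span $k(\eta)$ over $k(\P^d)$. Multiplying the sections by the homogeneous coordinates of $\P^d$ gives (2).
\end{proof}

\section{Generic curves}\label{sec:bertini}

From now on $d\geq2$. Theorem~\ref{thm:main} is clear for $d\leq1$, where $X$ is a point or a projective curve.

\subsection{Connectedness in codimension one}

The next lemma is well known. We include the short proof.

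\begin{lemma}\label{lem:codim1} Let $\Y$ be nice of dimension $d$ with connected generic fiber $Y$. An open subset of $\ov\Y$ that contains all generic points and all singular points of codimension one is connected.
\end{lemma}

\begin{proof}
It suffices to show that $\ov\Y\setminus S$ is connected for every closed subset $S$ of codimension at least $2$. For then any two irreducible components are joined by a chain of components meeting in codimension one, and the generic points of these intersections are singular.

We show that $\O(\Y\setminus S)[1/p]=\O(Y)$. This is local, so let $\Y=\Spf R$ and choose a finite morphism $\tau\colon\Y\to\wdh{\mathbf A}^d$. The ring $R[1/p]$ is regular of pure dimension $d$, hence projective over $C\langle x_1,\dots,x_d\rangle$. Put $\W=\wdh{\mathbf A}^d\setminus\tau(S)$. Then $\O(\W)=\O_C\langle x_1,\dots,x_d\rangle$, so $\O(\tau^{-1}\W)[1/p]=R[1/p]$. Finally, $\O(\Y\setminus S)$ injects into $\O(\tau^{-1}\W)$, since $\tau^{-1}\W$ contains all generic points.
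\end{proof}

\subsection{A Bertini theorem}

\begin{construction}\label{constr} Let $\U=\Spf R$ be nice of dimension $d$. Let $t_0,\dots,t_N\in R$ generate the unit ideal and define a quasi-finite morphism $t\colon\ov\U\to\P^N_k$. Let $F$ be the completion of
\[
C(a_{ij}: 1\leq i\leq d-1,\ 0\leq j\leq N)
\]
for the Gauss norm. Its residue field is $\kappa=k(a_{ij})$. The {\it generic curve} $\ZZ_\U\subset\U_{\O_F}$ is the zero locus of the functions $\ell_i=\sum_j a_{ij}t_j$. We write $Z_\U$ for its generic fiber.
\end{construction}

Since $t$ may be inseparable, $\ov\ZZ_\U$ need not be geometrically reduced.

\begin{prop}\label{prop:bertini} In Construction~\ref{constr} the following hold.
\begin{enumerate}
\item The formal scheme $\ZZ_\U$ is $\O_F$-flat, and $\ov\ZZ_\U$ is reduced of pure dimension one. Its image in $\ov\U$ is the set of points of codimension at most one.
\item The generic points $\zeta$ of $\ov\ZZ_\U$ correspond bijectively to the generic points $\eta$ of $\ov\U$. If $t_0(\eta)\ne0$, then $v_\zeta$ restricts to the Gauss valuation on $\O_{\U,\eta}[a_{ij}:j\geq1]$.
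\item The curve $Z_\U$ is smooth over $F$. If $\U$ is connected, then $Z_\U$ is geometrically connected.
\end{enumerate}
\end{prop}

\begin{proof}
Where $t_j$ is invertible, the equation $\ell_i=0$ expresses $a_{ij}$ in terms of the other variables. Hence the $\ell_i$ form a regular sequence on $\mathcal F\otimes_k\kappa$ for every coherent sheaf $\mathcal F$ on $\ov\U$. In particular, $\ZZ_\U$ is flat. Moreover, $\ov\ZZ_\U$ is a localization of a vector bundle over $\ov\U$, namely the incidence variety, so it is reduced.

Since $t$ is quasi-finite, an irreducible closed subset of $\ov\U$ of dimension $r$ meets $\ov\ZZ_\U$ exactly when $r\geq d-1$, and then it does so in dimension $r-d+1$. This proves (1) and the first part of (2). The second part of (2) follows from $k(\zeta)=k(\eta)(a_{ij}:j\geq1)$.

The ring $R[1/p]\wdh\otimes_CF$ is regular, and the bounded derivations $\partial/\partial a_{ij}$ of $F$ extend to it. We have $\partial\ell_i/\partial a_{i'j}=\delta_{ii'}t_j$. So the $\ell_i$ are linearly independent in $\mathfrak n/\mathfrak n^2$ for every maximal ideal $\mathfrak n$ containing them. Thus $Z_\U$ is regular, and it is smooth because $F$ has characteristic $0$.

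Now assume that $\U$ is connected. Each component of $\ov\ZZ_\U$ is geometrically irreducible by Bertini's theorem \cite[Th\'eor\`emes 6.3, 6.10]{Jou}, which requires no separability. By Lemma~\ref{lem:codim1} and (1), the curve $\ov\ZZ_\U$ is geometrically connected. So $\ov\ZZ_\U\times_\kappa\ov\ZZ_\U$ is connected.

This surface is also reduced. It is Cohen--Macaulay, so it is enough to check this on the dense open subset of pairs $(z,z')$ with $t(z)\neq t(z')$. There the two points impose independent linear conditions on the $a_{ij}$. So this subset is a localization of a vector bundle over an open subset of the reduced scheme $\ov\U\times_k\ov\U$.

It follows that $Z_\U\times_FZ_\U$ is connected. Hence $Z_\U$ is connected and $\O(Z_\U)$ contains no non-trivial finite extension of $F$. So $Z_\U$ remains connected over every finite extension of $F$, and it is geometrically connected by \cite[\S3.2]{Con}.
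\end{proof}

\section{The different of a Galois cover}\label{sec:different}

For the rest of the paper, $X$ is as in Theorem~\ref{thm:main}.

\subsection{Choice of a model}

Admissible blow-ups and normalization preserve projectivity of the special fiber. So we may fix a nice model $\X$ of $X$ with $\ov\X$ projective, together with a line bundle $\K$ on $\X$ whose generic fiber is $\Omega^d_X$.

\begin{lemma}\label{lem:polarization} There are an ample line bundle $B$ on $\ov\X$ and an integer $b\geq 1$ such that, for every $n\geq1$, there exist
\begin{enumerate}
\item a finite morphism $\rho_n\colon\X_n\to\P^d_{\O_C/p^n}$ such that $B_n=\rho_n^*\O(1)$ lifts $B^{p^{n-1}}$;
\item a section $\theta_n\in\rH^0(\X_n,\K^{-1}\otimes B_n^b)$ that vanishes at no generic point.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose an ample line bundle on $\ov\X$ with $d+1$ generating sections. By finite presentation, these data lift modulo $p^{1/q}$ for some power $q$ of $p$. Raising the transition functions and the sections to the $q$-th power gives $B_1$ and $\rho_1$. Let $B=B_1|_{\ov\X}$. The $p$-th power map $\O_\X/p^n\to\O_\X/p^{n+1}$ is well defined and multiplicative, so it produces $(B_{n+1},\rho_{n+1})$ from $(B_n,\rho_n)$. Each $\rho_n$ is finite because $B$ is ample.

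Choose $b$ such that, for all $j\geq b$, the sheaf $\K^{-1}\otimes B^j$ on $\ov\X$ is globally generated and has no higher cohomology. By flatness, all sections of $\K^{-1}\otimes B^{bp^{n-1}}$ lift to $\X_n$. A general one gives $\theta_n$.
\end{proof}

Let $Y\to X$ be a connected finite \'etale cover of degree $m$, and let $f\colon\Y\to\X$ be the normalization. Generic points of $\ov\Y$ map to generic points of $\ov\X$. The stalk of $f_*\O_\Y$ at a generic point is finite and torsion-free over a valuation ring, hence free of rank $m$. Thus
\begin{equation}\label{eq:degree}
f_*[\ov\Y]=m[\ov\X].
\end{equation}
The sheaves $\omega_\Y$ and $f^*\K$ are two lattices in $\Omega^d_Y$.

\begin{defn} For a generic point $\eta$ of $\ov\Y$, the {\it different exponent} $\delta(\eta)$ is defined by
\[
\omega_{\Y,\eta}=p^{-\delta(\eta)}(f^*\K)_\eta .
\]
We put $\delta_{\max}=\max_\eta\delta(\eta)$ and $\osc(Y)=\delta_{\max}-\min_\eta\delta(\eta)$.
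\end{defn}

\subsection{A uniform bound on the oscillation}

The following theorem is in the spirit of the equicontinuity of quasi-plurisubharmonic functions in \cite{BFJ}. The required positivity comes from Section~\ref{sec:vanishing}.

\begin{thm}\label{thm:harnack} There is an integer $c\geq1$ such that $\osc(Y)\leq c$ for all connected Galois finite \'etale covers $Y\to X$.
\end{thm}

\begin{proof}
Let $E_1,\dots,E_r$ be the components of $\ov\X$, and let $v_1,\dots,v_r$ be the corresponding valuations.

{\it Step 1. A test curve, independent of $Y$.} Choose an embedding $\ov\X\subset\P^N_k$ and a hyperplane $H$ such that $\U=\X\setminus H$ contains all generic points and all singular points of codimension one, and such that $\K$ and $B_1$ are trivial on $\U$. To do this, trivialize the two bundles near this finite set of points, take a hypersurface that avoids the set and contains the complement of that neighborhood, and apply a Veronese embedding. By Lemma~\ref{lem:codim1}, $\U$ is connected.

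Let $\V$ be an affine open subset of the smooth locus that contains the generic points of $\ov\X$ and of $\ov\X\cap H$, and on which $\K$ and $B_1$ are trivial. Fix trivializations on $\U$ and $\V$. Let $u\in\O(\U\cap\V)^\times$ lift the transition function of $\K\otimes B_1^{d+1}$.

Apply Construction~\ref{constr} to $\U$, with $t_0=1$ and $t_1,\dots,t_N$ lifting the affine coordinates. Let $D$ be the base change of $Z_\U$ to a completed algebraic closure of $F$. By Proposition~\ref{prop:bertini}, it is a smooth connected affinoid curve.

The special fiber $\ov D$ of its model is open in the geometric generic linear curve section $\Theta$ of $\ov\X$. By the classical Bertini theorem, $\Theta$ is reduced, with one component $\Theta_i$ for each $E_i$. The finitely many points of $\Theta\setminus\ov D$ lie over $\V$ and are smooth points of $\Theta$. So $\ov D$ is the canonical reduction of $D$, and the Shilov boundary of $D$ consists of points $\xi_1,\dots,\xi_r$ that induce $v_1,\dots,v_r$. Fix a skeleton $\Sigma$ of the Berkovich space of $D$. This is a finite connected metric graph that contains the $\xi_i$ and whose complement is a disjoint union of open discs.

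{\it Step 2. A function attached to $Y$.} Let $Y\to X$ be Galois with group $\Gamma$ of order $m$. Since $\O_\X=(f_*\O_\Y)^\Gamma$, the group $\Gamma$ acts transitively on the generic points of $\ov\Y$ above $E_i$. So $\delta$ takes a single value $\delta_i$ on them.

Apply Corollary~\ref{cor:birational}(1) to $\rho_1\circ f$ to get a section $\sigma$ of $\omega_\Y/p\otimes f^*B_1^{d+1}$. Lift it to sections of $\omega_\Y$ over the affine opens $f^{-1}\U$ and $f^{-1}\V$. Using the trivializations of $\K$, view these lifts as functions $\sigma_\U$ and $\sigma_\V$ on the generic fibers. For $\eta$ above $E_i$ we have
\[
v_\eta(\sigma_\U)=v_\eta(\sigma_\V)=-\delta_i,\qquad v_\eta(\sigma_\U-u\sigma_\V)>-\delta_i .
\]
The norms $h=\prod_{\gamma\in\Gamma}\gamma^*\sigma_\U\in\O(\U)[1/p]$ and $h'=\prod_{\gamma\in\Gamma}\gamma^*\sigma_\V\in\O(\V)[1/p]$ therefore satisfy
\[
v_i(h)=v_i(h')=-m\delta_i,\qquad v_i(h-u^mh')>-m\delta_i .
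\]
Let $h_i,h'_i\in k(E_i)^\times$ be the residues of $p^{m\delta_i}h$ and $p^{m\delta_i}h'$. Then $h_i=\ov u^{\,m}h_i'$. The function $h'_i$ is regular on $E_i\cap\ov\V$, because this is a connected component of $\ov\V$. Pulling back to $\Theta_i$, we get
\begin{equation}\label{eq:poles}
\ord_x(h_i)\geq m\ord_x(\ov u)\qquad\text{for }x\in\Theta_i\setminus\ov D .
\end{equation}

{\it Step 3. The slope formula.} The function $\varphi=v(h)$ is continuous and piecewise affine on $\Sigma$, and $\varphi(\xi_i)=-m\delta_i$. At a point of type $2$, its outgoing slope in a given direction is the order of the leading term of $h$ at the corresponding point of the residue curve. (See \cite[Theorem 5.15]{BPR}, after embedding $D$ in a projective curve and approximating $h$ by a rational function.) These orders sum to zero over the complete residue curve. Slopes into the open discs of $D\setminus\Sigma$ are non-negative, since $h$ has no poles.

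Let $\Delta(y)$ be the sum of the outgoing slopes of $\varphi$ at $y$ along $\Sigma$. We conclude that $\Delta(y)\leq0$ if $y$ is not one of the $\xi_i$, and that
\[
\Delta(\xi_i)\leq-\sum_{x\in\Theta_i\setminus\ov D}\ord_x(h_i).
\]
By (\ref{eq:poles}), $\sum_y\max(\Delta(y),0)\leq m\lambda$, where $\lambda=\sum_{x\in\Theta\setminus\ov D}|\ord_x\ov u|$.

For all but finitely many real numbers $s$, the absolute values of the slopes of $\varphi$ at the points of $\varphi^{-1}(s)$ add up to $\sum_{\varphi(y)<s}\Delta(y)$. So every slope has absolute value at most $m\lambda$. As $\Sigma$ is connected,
\[
|\delta_i-\delta_j|\leq\lambda\cdot\mathrm{length}(\Sigma),
\]
and the right-hand side does not depend on $Y$.
\end{proof}

\subsection{Sections with large differentials}

\begin{prop}\label{prop:sections} Let $n>c\geq 1$ be integers, put $M=B_n^{d+2+b}$, and let $Y\to X$ be a connected finite \'etale cover with $\osc(Y)\leq c$. There are sections $s_0,\dots,s_N\in\rH^0(\Y_n,f^*M)$ without common zeros such that, for every generic point $\eta$ of $\ov\Y$,
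\begin{enumerate}
\item $s_0(\eta)\neq0$;
\item for any lifts $t_j\in\O_{\Y,\eta}$ of $s_j/s_0$, the forms $dt_1,\dots,dt_N$ generate a submodule of $\wdh\Omega^1_{\Y,\eta}$ that contains $p^c\,\wdh\Omega^1_{\Y,\eta}$.
\end{enumerate}
\end{prop}

\begin{proof}
Sections pulled back from $\P^d$ already have no common zeros, and a general one serves as $s_0$. We add more sections to achieve (2).

Integrality can be tested at generic points, so $p^{\delta_{\max}}\omega_\Y\subset f^*\K$. Consider the composition
\[
\iota\colon\ \omega_\Y/p^n\otimes f^*B_n^{d+2}\xrightarrow{\ p^{\delta_{\max}}\ }f^*(\K\otimes B_n^{d+2})\xrightarrow{\ \theta_n\ }f^*M .
\]
At $\eta$ it is $p^{c_\eta}$ times an isomorphism, where $c_\eta=\delta_{\max}-\delta(\eta)\leq c$. So for a global section $\sigma$ of the source we have $\iota(\sigma)/s_0=p^{c_\eta}u_\sigma$, where $u_\sigma$ is the coordinate of $\sigma$ in a fixed basis at $\eta$.

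By Corollary~\ref{cor:birational}(2), the residues of finitely many $u_\sigma$ generate $k(\eta)$ over $k$. Their differentials therefore span $\Omega^1_{k(\eta)/k}$. Since $n>c_\eta$, any lift of $\iota(\sigma)/s_0$ is $p^{c_\eta}$ times a lift of the residue of $u_\sigma$. By Nakayama's lemma, the differentials of such lifts generate $p^{c_\eta}\wdh\Omega^1_{\Y,\eta}$. We add these sections $\iota(\sigma)$ for each of the finitely many $\eta$.
\end{proof}

\section{The Lefschetz theorem}\label{sec:lefschetz}

\subsection{Torsors on small discs}

That covers of a disc split on a smaller disc goes back to \cite{DR} and \cite{Lut}. We need a radius that depends only on $e$.

\begin{lemma}\label{lem:disc} Let $\Y$ be nice, and let $Y'\to Y$ be a torsor on its generic fiber under a group $G\in\Ce_e$. Let $L/C$ be a complete extension and $\psi\colon\Spf\O_L\langle T\rangle\to\Y$ an $\O_C$-morphism. Assume that, on special fibers, $\psi$ factors through the residue field of $L$ and has image a generic point $\eta$. Then the fibers of $\psi^*Y'$ at $T=0$ and $T=p^{2e}$ are isomorphic $G$-torsors over $L$.
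\end{lemma}

\begin{proof}
We show that $\psi^*Y'$ becomes trivial on the disc $|T|\leq|p|^{2e}$ over the completed algebraic closure of $L$. It is then trivial on this disc over a finite Galois extension of $L$. By Galois descent it is pulled back from $L$, and the lemma follows. So assume that $L$ is algebraically closed.

The morphism $\psi$ gives a map $\O_{\Y,\eta}\to\O_L\langle T\rangle$. It extends to the strict henselization $\O^{\mathrm{sh}}_{\Y,\eta}$, since it does so on special fibers. The absolute Galois group of $\O^{\mathrm{sh}}_{\Y,\eta}[1/p]$ is pro-$p$, because the value group is divisible. So $\psi^*Y'$ is induced from a torsor under a $p$-subgroup $P\subset G$.

A $\mathbf Z/p$-torsor on the closed unit disc is obtained by extracting a $p$-th root of a unit $1+\sum_{i\geq1}a_iT^i$ with all $|a_i|<1$. This root exists on $|T|\leq|p|^2$ by the binomial series. So on the smaller disc the structure group reduces to $\Phi(P)$. After $e$ such steps the torsor is trivial.
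\end{proof}

\subsection{Construction of the curve}

\begin{thm}\label{thm:curve} Let $c\geq1$ and $e\geq0$ be integers. Put
\[
n=2(d-1)c+2e+1,\qquad M=B_n^{d+2+b},\qquad \chi_0=\bigl((\K+(d-1)M)\cdot M^{d-1}\bigr)_{\ov\X}.
\]
Let $Y\to X$ be a connected finite \'etale cover of degree $m$ with $\osc(Y)\leq c$, and let $G\in\Ce_e$ be a quotient of $\pi_1(Y)$. Then there is a smooth projective geometrically connected curve $Z$ over an extension of $C$ such that
\[
2g(Z)-2=m\chi_0
\]
and $Z$ carries a geometrically connected \'etale $G$-torsor.
\end{thm}

\begin{proof}
Let $Y'\to Y$ be the connected $G$-torsor, and let $\Y'\to\Y$ be the normalization. Take $s_0,\dots,s_N$ from Proposition~\ref{prop:sections}. They define a finite morphism $\ov\Y\to\P^N_k$, since $f^*M$ is ample. With $F$ and $\kappa$ as in Construction~\ref{constr}, let $\ov Z\subset\ov\Y_\kappa$ be the projective curve defined by $\sum_ja_{ij}s_j=0$ for $1\leq i\leq d-1$.

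\smallskip
{\it Step 1. Two local lifts.} Choose an affine open $\U\subset\Y$ on which $f^*M$ is trivial, and which contains the generic points of $\ov\Y$ and the images of the singular codimension one points of $\ov\Y'$. By Lemma~\ref{lem:codim1}, its preimage $\U'\subset\Y'$ is connected. Choose a second affine open $\V$ on which $f^*M$ is trivial, and which contains the generic points of $\ov\Y$ and the finitely many codimension one points outside $\U$.

Lift the $s_j$ to functions $t_j$ on $\U$ and $t'_j$ on $\V$. We obtain generic curves $\ZZ_\U$ and $\ZZ_\V$, with equations $\ell_i$ and $\ell_i'$. Modulo $p^n$ they are open subschemes of one closed subscheme of $\Y_n\otimes\O_F$. By Proposition~\ref{prop:bertini}(1), their special fibers cover $\ov Z$. The pullback of $Y'$ to $Z_\U$ is the generic curve $Z_{\U'}$ for the pulled back functions $t_j$. By Proposition~\ref{prop:bertini}(3), it is geometrically connected.

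\smallskip
{\it Step 2. The lifts are close near generic points.} Let $\zeta$ be a generic point of $\ov Z$, above $\eta\in\ov\Y$. Choose an affine neighborhood $\W\subset\U\cap\V$ of $\eta$ that has \'etale coordinates $x_1,\dots,x_d$ and on which $t_0$ and $t_0'$ are units. Dividing the equations by these units, we may assume that on $\W$ we have $t_0=t'_0=1$ and $t_j\equiv t_j'\pmod{p^n}$.

Let $\Spf S\subset\ZZ_\U$ be an affine neighborhood of $\zeta$ above $\W$ that meets no other component, and let $z\in\W(S)$ be the tautological point. For $\xi\in(pS)^d$, \'etaleness gives a unique point $z+\xi\in\W(S)$ that is congruent to $z$ modulo $p$ and has coordinates $x(z)+\xi$. We have a Taylor expansion with coefficients in $S$,
\[
\ell'(z+\xi)=\ell'(z)+J\xi+\cdots,\qquad J_{il}=\sum_{j\geq1}a_{ij}\frac{\partial t_j'}{\partial x_l}(z),
\]
and $\ell'(z)\equiv\ell(z)=0\pmod {p^n}$.

By Proposition~\ref{prop:sections}(2), the matrix $(\partial t'_j/\partial x_l)$ has a minor of size $d-1$ with $v_\eta\leq(d-1)c$. Expand the minor of $J$ with the same columns by the Cauchy--Binet formula. Distinct maximal minors of $(a_{ij})_{j\geq1}$ have no monomial in common. So, by Proposition~\ref{prop:bertini}(2), this minor of $J$ has $v_\zeta\leq(d-1)c$. After shrinking $\Spf S$, it divides $p^{(d-1)c}$ in $S$.

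Since $n>2(d-1)c$, Hensel's lemma \cite[III, \S4.5]{Bou} gives
\[
\xi\in p^{\,n-(d-1)c}S^d\subset p^{2e+1}S^d\qquad\text{with}\qquad\ell'(z+\xi)=0 .
\]
The point $z'=z+\xi$ defines an $\O_F$-morphism $\alpha\colon\Spf S\to\ZZ_\V$. Modulo $p$ it is the tautological open immersion. Both sides are flat, so $\alpha$ is an open immersion.

\smallskip
{\it Step 3. The torsors agree.} Let $L$ be the completed fraction field of $\O_{\ZZ_\U,\zeta}$. The formula $T\mapsto z+p^{-2e}T\xi$ defines a morphism $\Spf\O_L\langle T\rangle\to\Y$ that is constant modulo $p$, with image $\eta$. It sends $0$ to $z$ and $p^{2e}$ to $z'$. By Lemma~\ref{lem:disc}, $z^*Y'\simeq z'^*Y'$ as $G$-torsors over $L$.

The valuation ring $\O_{\ZZ_\U,\zeta}$ is henselian, so this isomorphism is defined over its fraction field. After shrinking $\Spf S$ again, it is defined over $S[1/p]$.

\smallskip
{\it Step 4. Gluing.} Let $\mathfrak S\subset\ZZ_\U$ be the disjoint union of these neighborhoods over all $\zeta$. Let $\ZZ_\V^\circ\subset\ZZ_\V$ be the open formal subscheme supported on the cofinite set $|\mathfrak S|\cup(\ov Z\setminus\ov\ZZ_\U)$. Glue $\ZZ_\U$ and $\ZZ^\circ_\V$ along $\alpha\colon\mathfrak S\to\ZZ_\V^\circ$. The result is an admissible formal $\O_F$-scheme with special fiber $\ov Z$. Its generic fiber $Z$ is a smooth proper rigid curve, hence projective. By Step 3, the pullbacks of $Y'$ to the two pieces glue to a $G$-torsor $Z'\to Z$, which is algebraic by GAGA.

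A geometric component of $Z$ that misses $Z_\U$ would be a proper curve inside the affinoid $Z_\V$. This is impossible, so $Z$ is geometrically connected. The restriction of $Z'$ to $Z_\U$ is geometrically connected by Step 1, and hence so is $Z'$.

\smallskip
{\it Step 5. The genus.} We write $M$ also for $f^*M$. By flatness, $\chi(Z,\O)=\chi(\ov Z,\O)$. The equations of $\ov Z$ form a regular sequence on $\mathcal F_\kappa$ for every coherent sheaf $\mathcal F$ on $\ov\Y$, so
\begin{equation}\label{eq:koszul}
\chi(\ov Z,\mathcal F|_{\ov Z})=\sum_{j=0}^{d-1}(-1)^j\binom{d-1}{j}\chi(\ov\Y,\mathcal F\otimes M^{-j}).
\end{equation}

We claim that $\omega_\Y/\m$ and $f^*\K/\m$ have the same Hilbert polynomial with respect to $M$. Let $Q$ be the cokernel of the injection $p^{\delta_{\max}}\colon\omega_\Y\to f^*\K$. It is coherent and killed by $p^r$ for some $r\geq n$. If $j$ is divisible by $p^{r-n}$, then $M^j$ lifts to $\Y_r$ by Lemma~\ref{lem:polarization}. For such $j$, the complex $\R\Gamma(\Y,Q\otimes M^j)$ is bounded, with finitely presented torsion cohomology over $\O_C$. So its derived reduction to $k$ has Euler characteristic zero. Since $Q\otimes^L_{\O_C}k$ is the cone of $\omega_\Y/\m\to f^*\K/\m$, the two Hilbert polynomials agree at infinitely many $j$. This proves the claim.

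The reduced scheme $\ov\Y$ is Cohen--Macaulay in codimension one, so $\ov Z$ lies above its Cohen--Macaulay locus. There the dualizing complex of $\ov\Y$ is concentrated in degree $-d$. By (Z2) and Nakayama's lemma, so is $\omega_\Y^\bullet$, and $\omega_\Y/\m$ is the dualizing sheaf. By adjunction, $\omega_{\ov Z}=(\omega_\Y/\m\otimes M^{d-1})|_{\ov Z}$. Serre duality, (\ref{eq:koszul}) and the claim now give
\[
-\chi(\ov Z,\O)=\chi(\ov Z,\omega_{\ov Z})=\chi(\ov Z,f^*\K\otimes M^{d-1})=\chi(\ov Z,\O)+\deg_{\ov Z}(f^*\K\otimes M^{d-1}).
\]
By (\ref{eq:degree}) and the projection formula, the last degree is $m\chi_0$. Hence $2g(Z)-2=m\chi_0$.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $c$ from Theorem~\ref{thm:harnack}, and define $g_e$ by $2g_e-2=\chi_0$ with $\chi_0$ as in Theorem~\ref{thm:curve}. The case $Y=X$, $G=1$ of that theorem shows that $g_e$ is an integer. On $\ov\X$ we have $M=B^{(d+2+b)p^{n-1}}$, and $n-2e$ does not depend on $e$. So $g_e=O(p^{2de})$.

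Let $Y\to X$ be Galois of degree $m$, and put $h=m(g_e-1)+1$. The geometric fundamental group of a smooth projective curve of genus $h$ in characteristic $0$ is $\Pi_h$. So by Theorem~\ref{thm:curve}, for every finite quotient $G$ of $\pi_1^{(e)}(Y)$, the finite set of continuous surjections $\Pi_h\to G$ is non-empty. The inverse limit of these sets is non-empty, and any of its elements is a surjection $\Pi_h\to\pi_1^{(e)}(Y)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
By Theorem~\ref{thm:main}, the group $\pi_1^{(1)}(Y)$ is generated by $(2g_1-2)m+2\leq 2g_1m$ elements. Part (1) follows because $\mathbf Z/\ell\in\Ce_1$ for every prime $\ell$.

For (2), extend scalars to $\ov\F_p$. By the long exact sequence, we may assume that $\mathbf L$ is irreducible. Let $Q$ be its monodromy group, and let $A$ be a maximal abelian subgroup containing $[Q,Q]$. Then $A$ is normal and equal to its own centralizer.

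By Clifford's theorem, $\mathbf L|_A$ is a sum of conjugates of one character $\psi$. The stabilizer $H$ of $\psi$ contains $[Q,Q]$, so it is normal and fixes all these conjugates. Hence $H$ centralizes $A$, so $H=A$ and $\mathbf L=\mathrm{Ind}_A^Q\psi$.

Thus $\rH^1(X,\mathbf L)=\rH^1(Y,\psi)$ for a Galois cover $Y\to X$ of degree $m=\rk\mathbf L$. A cocycle with values in $\psi$ defines a homomorphism from $\pi_1(Y)$ to some group $\F_q\rtimes\F_q^\times$, with $q$ a power of $p$. This group lies in $\Ce_1$. So a cocycle is determined by its values on generators of $\pi_1^{(1)}(Y)$, and the space of cocycles has dimension at most $2g_1m$.
\end{proof}

\end{document}
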